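\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cW}{\mathcal{W}}

\title{Gauss diagram formulas of finite length in the annulus\\ and Dynkin diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\footnotesize
We determine, in all degrees, the invariants of homologically nontrivial knots in the solid torus that have a Gauss diagram formula of finite length. They form a polynomial algebra whose generators are indexed by labelled Dynkin diagrams of type $A$, $D$, $E$ with one distinguished node. The planar chains of Grishanov and Vassiliev belong to $A_n$ with an end node; every other case gives a new family of arrow diagram formulas for virtual knots. As a consequence, no formula of finite length distinguishes a homologically nontrivial knot from its inverse.
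\end{abstract}

\tableofcontents

\section{Introduction}

A Gauss diagram formula computes a knot invariant by counting subdiagrams with weights \cite{PV}. In $\RR^3$ every Vassiliev invariant has such a formula, provided that a base point is allowed \cite{GPV}. For knots in the solid torus, T.~Fiedler \cite{Fie} marks each arrow with a homology class. Each positive degree then contains infinitely many diagrams, and one has to ask which invariants can be written with finitely many terms.

Few examples were known. The main ones are Fiedler's formulas of low degree and the planar chains of S.~Grishanov and V.~Vassiliev \cite{GV}, which give one family in each degree. A.~Mortier \cite{Mor} reduced the search for arrow diagram formulas of virtual knots to a linear system, and extended the planar chains. His computer search produced little else, and he suggested that finite length might be exceptional.

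We solve the problem for knots of any homology class $K\neq0$.
\begin{itemize}
\item An invariant has a formula of finite length if and only if it is a Vassiliev invariant that ignores all crossing changes whose markings lie outside a finite set.
\item These invariants form a polynomial algebra. Its generators of order $n$ come in $n$-parameter families, one for each connected simply laced Dynkin diagram of rank $n$ with a distinguished node.
\item Outside finitely many hyperplanes, the parameters of each family give explicit arrow diagram formulas for virtual knots.
\end{itemize}
In particular every weight system of finite length comes from semisimple Lie algebras, and none detects orientation. For knots in $\SS^3$ the first statement is false \cite{Vog}. The second is a long-standing problem there, recently settled at four loops \cite{Kup}.

The constructions use known tools: Lie algebra weight systems \cite{BN}, Polyak's use of classical $r$-matrices for arrow diagrams \cite{Pol}, and the Etingof--Kazhdan twist \cite{EK,Enr,Hav}. The main point is the proof that nothing else exists. Carrying the end of an edge around a cycle changes the markings, and finite length forbids doing so indefinitely. This reduces everything to trees of cycles, and it imposes on these trees the inequalities that characterize Dynkin diagrams.

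The result has two limits. The case $K=0$ is of a different nature (Remark~\ref{rem:zero}). Also, we classify invariants of classical knots; we do not determine the virtual formulas that vanish on all classical knots.

\section{Marked diagrams and weight systems}

All invariants take values in $\QQ$. We fix an abelian group $H$ and an element $K\in H$. For knot diagrams on an oriented surface $\Sigma$, $H$ is $H_1(\Sigma)$ and $K$ is the class of the knot. For the annulus, $H=\ZZ$.

\subsection{Gauss diagram formulas}

Each diagram $D$ below is a connected trivalent graph with a distinguished oriented cycle $O$, called the \emph{circle}. Edges and vertices outside $O$ are \emph{inner}. A diagram of \emph{degree} $n$ has $2n$ vertices, so that $H_1(D)\cong\ZZ^{n+1}$. A \emph{marking} is a homomorphism $m:H_1(D)\to H$ with $m(O)=K$. Diagrams are marked unless we say otherwise, and a \emph{cycle} is always an embedded one.

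A \emph{chord diagram} has no inner vertex. Each chord, together with either arc of $O$ that it cuts off, forms a cycle called a \emph{half} of the chord. The marking is determined by its values on the halves, which is Fiedler's way of recording it. An \emph{arrow diagram} has oriented chords, and a \emph{Gauss diagram} has oriented chords with signs.

A \emph{Gauss diagram formula} for an invariant $v$ is an identity
$$v(G)=\sum_{A\subset G}c(A),$$
valid for the Gauss diagram $G$ of every knot diagram of class $K$. The sum runs over the subsets of the set of arrows, and $c$ is a function on isomorphism classes of Gauss diagrams. There is no base point. The formula has \emph{finite length} if $c$ has finite support.

\begin{definition}
A Vassiliev invariant of knots of class $K$ in the solid torus is \emph{bounded} if there is a finite set $S\subset\ZZ$ such that the invariant is unchanged by every crossing change whose halves have their markings outside $S$.
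\end{definition}

\subsection{Weight systems}

In each of the local relations 4T, STU and IHX of \cite{BN}, all terms collapse onto the same graph. This identifies their first homology groups. The marked relation is the one in which all terms carry the same marking.

A \emph{weight system} of degree $n$ is a function on chord diagrams of degree $n$ that satisfies 4T. Let $\cW_n$ be the space of those with finite support. The sum $\cW=\bigoplus_n\cW_n$ is a commutative algebra for the product
$$(fg)(D)=\sum_{D'\subset D}f(D')\,g(D\setminus D').$$
A weight system is \emph{unframed} if it vanishes whenever a chord has a half of marking $0$ that contains no other endpoint. The symbol of a Vassiliev invariant in the solid torus is an unframed weight system \cite{Gor,AMR}.

A \emph{Jacobi diagram} may have inner vertices, each with a cyclic orientation. Loops and multiple edges are allowed.

\begin{lemma}\label{lem:extension}
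Each $f\in\cW_n$ extends uniquely to a function on Jacobi diagrams that satisfies STU. The extension satisfies AS and IHX and has finite support.
\end{lemma}

We use these relations in the following form. Let $C$ be an oriented cycle that is equal to $O$ or disjoint from it, with all its vertices oriented in the same way relative to $C$. The \emph{branches} of $C$ are the half-edges that leave it. If $a,b$ are consecutive branches, then
\begin{equation}\label{eq:swap}
f(\cdots ab\cdots)-f(\cdots ba\cdots)=f(\cdots[a,b]\cdots).
\end{equation}
In the last diagram $a$ and $b$ merge at a new vertex, which is joined to $C$ by a single edge.

For arrow diagrams the relevant relation is
$$[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=0,\leqno(\mathrm{6T})$$
where $r_{ij}$ is an arrow from the $i$-th to the $j$-th of three small arcs, and again all terms carry the same marking. Replacing each chord by the sum of its two orientations defines a map $\iota$, which sends 4T to a consequence of 6T \cite{Pol}.

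\subsection{The Kontsevich integral and its twist}\label{sec:Z}

Fix a rational associator $\Phi$, and let $Z$ be the combinatorial Kontsevich integral of parenthesized framed tangles \cite{LM}. Its value on a crossing is $e^{\pm t/2}$, where $t$ is a chord between the two strands. Cut a knot diagram in the annulus along a radius, apply $Z$, and close up again, marking each diagram by the intersection number with the radius. We write $Z$ for the result too. We use two known facts.

\medskip\noindent
\textbf{(Z1)} \cite{Gor,AMR} If $f$ is an unframed weight system of degree $n$, then $f\circ Z$ is a Vassiliev invariant of order at most $n$ in the solid torus, with symbol $f$.

\medskip\noindent
\textbf{(Z2)} \cite[\S\S3, 10]{EK}, \cite{Enr} In the completed algebra of unmarked arrow diagrams on two strands modulo 6T, there is an element $J$ that trivializes the associator:
$$J^{2,3}J^{1,23}\,\iota(\Phi)=J^{1,2}J^{12,3}.$$
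Here a double index denotes a doubled strand. Every term of $J-1$ has an arrow between the two strands.

\medskip
The last sentence is read off from the Etingof--Kazhdan formula for $J$, written with diagrams in \cite{Hav}. That formula starts from the Kontsevich integral of a braid on two pairs of strands, which is $1$ modulo the chords that join the two pairs. It then reduces each pair to one strand by normal ordering, an operation that preserves whether the two pairs are connected.

\subsection{Pointed Dynkin diagrams}\label{sec:dynkin}

A \emph{pointed forest} $T$ has nodes $1,\dots,n$ and one distinguished node in each component. Let $\widehat T$ be the tree obtained by joining a new node $0$ to the distinguished nodes. We write $i\sim j$ for adjacency in $\widehat T$. A \emph{labelling} is an element $\xi\in H^n$, completed by $\xi_0=K$. Let $s_i$ be the involution on labellings that changes only the $i$-th label, by the rule
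\begin{equation}\label{eq:reflection}
\xi_i\longmapsto-\xi_i+\sum_{j\sim i}\xi_j\qquad(1\le i\le n).
\end{equation}
We call $T$ a \emph{pointed Dynkin diagram} if its components have type $A$, $D$ or $E$. Two labelled pointed Dynkin diagrams are \emph{equivalent} if they are related by isomorphisms and by the $s_i$.

To such a diagram we attach the split semisimple Lie algebra $\g$ of type $T$ over $\QQ$. It has simple roots $\alpha_i$, root lattice $L$, Weyl group $W$, and an invariant form with $\langle\alpha_i,\alpha_i\rangle=2$. Choose root vectors with $\langle e_\beta,e_{-\beta}\rangle=1$. Let $\omega$ be the sum of the fundamental weights of the distinguished nodes, and let $V$ be the simple module of lowest weight $-\omega$. We identify $\xi$ with $\sum_{i\ge1}\xi_i\otimes\alpha_i\in H\otimes L$. The involutions \eqref{eq:reflection} then generate the action
$$\sigma\cdot\xi=\sigma\xi+K\otimes(\omega-\sigma\omega),\qquad\sigma\in W.$$

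The usual weight of an unmarked Jacobi diagram $D$ for the pair $(\g,V)$ is a sum over \emph{states}. A state gives a weight of $\g$ to each oriented inner edge and a weight $\mu$ of $V$ to each edge of $O$, with conservation at the vertices. Replacing each $\mu$ by $\mu+\omega\in L$ turns a state into a class $p\in H_1(D)\otimes L$.

Suppose that $D$ has degree $n$. We call the state \emph{full} if evaluation on $O$ and on $p$ is an isomorphism
\begin{equation}\label{eq:full}
H^1(D;\ZZ)\longrightarrow\ZZ\oplus L.
\end{equation}
The two ranks are equal, so this means that the weights of the inner edges generate $L$.

\begin{definition}
For $D$ of degree $n$ with marking $m$, let $w_{T,\xi}(D)$ be the sum of the contributions of the full states such that $m(p)=\xi$.
\end{definition}

The relations AS, IHX and STU hold for each class $p$ separately, because $p$ fixes the weights outside the site of the relation. By \eqref{eq:full}, each full state contributes for exactly one marking. Hence $w_{T,\xi}\in\cW_n$. Since $W$ is induced by inner automorphisms, $w_{T,\xi}$ depends only on the equivalence class of $(T,\xi)$. A disjoint union of Dynkin diagrams corresponds to $(\g'\oplus\g'',V'\otimes V'')$, and so to the product of the weight systems.

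\section{Main results}

\subsection{The classification}

\begin{theorem}\label{thm:weights}
Suppose that some homomorphism $\ell:H\to\ZZ$ has $\ell(K)>0$. Then the $w_{T,\xi}$, one for each equivalence class of labelled pointed Dynkin diagrams with $n$ nodes, form a basis of $\cW_n$. Consequently $\cW$ is the polynomial algebra on the $w_{T,\xi}$ with $T$ connected.
\end{theorem}

The hypothesis holds for every nonzero homology class on a compact oriented surface. For the annulus we obtain the following.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $K\neq0$, and let $v$ be an invariant of knots of class $K$ in the solid torus. The following are equivalent:
\begin{enumerate}
\item $v$ has a Gauss diagram formula of finite length whose terms have at most $n$ arrows;
\item $v$ is a bounded Vassiliev invariant of order at most $n$.
\end{enumerate}
The bounded invariants form a polynomial algebra. It has one generator of order $n$ for each equivalence class of connected labelled pointed Dynkin diagrams with $n$ nodes, except for the class of $(A_1,0)$.
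\end{theorem}

The omitted class corresponds to the framing. For $n=1,\dots,8$ the numbers of connected pointed Dynkin diagrams are
$$1,\ 1,\ 2,\ 4,\ 7,\ 12,\ 17,\ 19,$$
and for $n\ge9$ there are $\lceil n/2\rceil+n-1$ of them.

\begin{remark}\label{rem:zero}
The condition $K\neq0$ is necessary. If $K=0$, any weight system for knots in $\SS^3$ gives an element of $\cW$ supported on the zero marking.
\end{remark}

\subsection{Arrow diagram formulas beyond planar chains}

Let $(T,\xi)$ be a labelled pointed Dynkin diagram with $n$ nodes, and let $A$ be an arrow diagram of degree $n$. Choose a base point on $O$. For an arrow $a$, let $c_a$ be the half that avoids the base point, oriented like $O$. Put $\varepsilon_a=1$ if the head of $a$ comes before its tail, and $\varepsilon_a=-1$ otherwise.

Given positive roots $\beta_a$, place $e_{\beta_a}$ at the head of $a$ and $e_{-\beta_a}$ at its tail. Let $e_{A,\beta}$ be the operator on $V$ that applies these elements in the order in which they are met along $O$. Put
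\begin{equation}\label{eq:arrow}
F_{T,\xi}(A)=\sum_{\beta,\mu}\operatorname{tr}\big(e_{A,\beta}\,|\,V_\mu\big).
\end{equation}
The sum runs over the families $(\beta_a)$ of positive roots that form a basis of $L$, and the weights $\mu$ of $V$, such that
$$K\otimes(\mu+\omega)+\sum_a\varepsilon_a\,m(c_a)\otimes\beta_a=\xi.$$
This is again a sum over the full states with $m(p)=\xi$. So $F_{T,\xi}$ does not depend on the base point and has finite support.

\begin{lemma}\label{lem:sixT}
$F_{T,\xi}$ satisfies 6T, and $F_{T,\xi}\circ\iota=w_{T,\xi}$.
\end{lemma}

A \emph{$j$-gon} of an arrow diagram is a cycle in which $j$ arrows alternate with $j$ edges of $O$. We call $\xi$ \emph{regular} if no diagram in the support of $F_{T,\xi}$ has a $j$-gon of marking $0$ with $j\le3$.

\begin{theorem}\label{thm:arrow}
If $\xi$ is regular, then
$$G\longmapsto\sum_{A\subset G,\ |A|=n}\operatorname{sign}(A)\,F_{T,\xi}(A)$$
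is invariant under the Reidemeister moves of marked Gauss diagrams. Here $\operatorname{sign}(A)$ is the product of the signs of the arrows. For $H=\ZZ$, the labellings of $T$ that are not regular lie in finitely many affine hyperplanes.
\end{theorem}

No hypothesis on $H$ or $K$ is needed here, so these are invariants of classical and virtual knots on any oriented surface.

Take $T=A_n$ with node $1$ distinguished. The weights of $V$ are $\mu_i=-\omega+\alpha_1+\dots+\alpha_i$ for $0\le i\le n$, and root vectors act as matrix units. A basis of roots is a spanning tree on $\{0,\dots,n\}$, and the circle has to run once in each direction along every edge of this tree. Thus $A$ is planar, and its regions are numbered monotonically across the arrows. The marking $\gamma_i$ of region $i$ is determined by $\xi_i=\gamma_i+\dots+\gamma_n$. These are the planar chains of \cite{GV}. Their only $j$-gons are regions, so we recover the invariance for nonzero $\gamma_i$ proved in \cite{Mor}.

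By Theorem~\ref{thm:weights}, for $K\ne0$ the other connected pointed diagrams give invariants of knots in the solid torus that are not polynomials in planar chains. The first is $A_3$ with its middle node, in degree $3$.

\subsection{Two consequences}

The \emph{inverse} of a knot in $\RR^2\times\SS^1$ is obtained by applying the rotation $(x,y,\vartheta)\mapsto(x,-y,-\vartheta)$ and reversing the orientation of the knot. It has the same homology class.

\begin{corollary}\label{cor:inverse}
For $K\neq0$, no Gauss diagram formula of finite length distinguishes a knot from its inverse.
\end{corollary}

The next statement shows in what sense finite length is exceptional. Tying a knot of $\SS^3$ in a small ball on the core of the solid torus gives a knot of class $1$. Every invariant of knots of class $1$ therefore restricts to an invariant of knots in $\SS^3$. Every Vassiliev invariant in $\SS^3$ is such a restriction, through the standard embedding of the solid torus. We grade the algebra of Vassiliev invariants in $\SS^3$ by the Kontsevich integral. For large $n$ it needs at least $e^{c\sqrt n}$ generators in degree $n$, with $c>0$ \cite{Das}.

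\begin{corollary}\label{cor:sparse}
For $K=1$, the restrictions of the invariants that have a formula of finite length form a graded subalgebra with $O(n^2)$ generators in degree $n$.
\end{corollary}

\section{Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:extension}]
We follow \cite{BN}, with one change: a subgraph attached by a single edge need not vanish when it is marked.

Define $f$ by induction on the number of inner vertices, applying STU to an edge that joins an inner vertex to $O$. Two choices at different inner vertices agree, as one sees by resolving both. Two choices at the same vertex differ by a sum $[y_1+y_2,t]$. Here $t$ is a chord, $y$ is the third edge at that vertex, and $y_i$ means that $y$ is attached next to the $i$-th end of $t$.

Such sums vanish, by the same induction. If $y$ is a chord, resolve all inner vertices and use 4T. Otherwise STU gives $y=[a,b]$, so $y_1+y_2=[a_1+a_2,b_1+b_2]$, and both $a_1+a_2$ and $b_1+b_2$ commute with $t$.

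For AS and IHX, resolve the vertices along a path from $O$ to the site of the relation. The relation becomes antisymmetry, or the Jacobi identity, for commutators on $O$. Finally, there are finitely many graphs of degree $n$. Each expands into finitely many chord diagrams with the same $H_1$, so the support is finite.
\end{proof}

\subsection*{Reduction to trees of cycles}

Until the end of the proof of Theorem~\ref{thm:weights}, we fix $\ell$ with $\ell(K)>0$ and assume $n\ge1$. For an oriented cycle $C$ we write $\ell(C)=\ell(m(C))$.

The \emph{height} of a diagram is the maximum of $\sum|\ell(C)|$ over the families of pairwise disjoint cycles that are disjoint from $O$. The height $h(f)$ of a nonzero $f\in\cW_n$ is the largest height of a Jacobi diagram in its support, and we put $h(0)=-1$. A \emph{bridge} is an edge that lies on no cycle. A cycle is \emph{isolated} if all its branches belong to bridges.

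\begin{lemma}\label{lem:bridges}
If three bridges meet at a vertex of $D$, then $f(D)=0$.
\end{lemma}

\begin{proof}
Two of the bridges lead to subgraphs $B$ and $B'$ that do not contain $O$. Detach $B$ with its bridge. The first homology of the diagram does not depend on where this bridge is attached again. At each vertex of $B'$, IHX says that the attachments to the three adjacent half-edges add up to zero. Sum these relations over the vertices of $B'$. Each edge of $B'$ occurs twice with opposite signs, and the only remaining term is $\pm D$.
\end{proof}

\begin{lemma}\label{lem:isolate}
Let $f(D)\neq0$, and let $C_0=O,C_1,\dots,C_r$ be disjoint oriented cycles of $D$ with $\ell(C_i)\neq0$. Then some diagram in the support of $f$ has disjoint cycles $C'_0=O,C'_1,\dots,C'_r$ that are isolated and have the same markings as the $C_i$.
\end{lemma}

\begin{proof}
Among the diagrams in the support with disjoint cycles $C'_i$ of these markings, choose one with the fewest vertices on these cycles. The right-hand side of \eqref{eq:swap} vanishes for any two consecutive branches of a $C'_i$. So exchanging them preserves the value of $f$, and gives another minimal choice.

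Suppose that a branch of $C'_i$ belongs to an edge $e$ that is not a bridge. Carry this branch once around $C'_i$. We return to the same graph, but the marking has changed by $\pm m(C'_i)\,e^*$, where $e^*$ is the cohomology class dual to $e$. This class has infinite order, since $\ell(C'_i)\neq0$ and $e$ lies on a cycle. Repeating the operation gives infinitely many diagrams in the support, a contradiction.
\end{proof}

A \emph{necklace} in a diagram consists of the following data.
\begin{itemize}
\item A family $\mathcal C$ of disjoint oriented cycles with positive $\ell$, which contains $O$.
\item Distinct members $C_1,\dots,C_d$ of $\mathcal C$, called the \emph{beads}.
\item Paths $P_j$ from $C_j$ to $C_{j+1}$, with $j\in\ZZ/d$. They are disjoint, have $2d$ distinct ends, and meet the cycles of $\mathcal C$ only at these ends.
\end{itemize}
The \emph{top route} is the cycle that follows the paths, and runs along each bead in the direction of its orientation. We also allow $d=0$; the paths are then replaced by one oriented cycle disjoint from $\mathcal C$, which is the top route. We write
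$$u=m(\text{top route}),\qquad y_j=m(C_j),\qquad b=\sum_{C\in\mathcal C\setminus\{O\}}\ell(C).$$
Reversing the direction of the paths replaces $u$ by $y_1+\dots+y_d-u$.

\begin{lemma}\label{lem:necklace}
Let $h(f)\le h$. Every necklace in a diagram of the support of $f$ satisfies
$$\ell(u)\le h-b\qquad\text{and}\qquad\ell(y_1+\dots+y_d)\le2(h-b).$$
\end{lemma}

\begin{proof}
The second inequality is the sum of the first one for the two directions. Suppose that the first one fails. Among all counterexamples, choose one with the fewest vertices on its beads, and among those one with the largest $\ell(u)$. This is possible because the support is finite. We have $d\ge1$, since for $d=0$ the height is at least $\ell(u)+b$.

Let $a$ and $c$ be the branches through which the paths enter and leave $C_1$. Move $c$ backwards along $C_1$, by \eqref{eq:swap}, until it has passed $a$.

When $c$ passes a branch $s\neq a$, the commutator term has $s$ attached to $P_1$. It contains a necklace with the same $u$ and $b$ and a shorter bead. When $c$ passes $a$, the paths in the commutator term avoid $C_1$. This term contains a necklace with the same $u$ and $b$ in which $C_1$ is no longer a bead. By minimality $f$ vanishes on all these terms, so its value has not changed.

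In the final diagram, the old top route runs along $C_1$ against its orientation. The new top route therefore has marking $u+y_1$. This contradicts the maximality of $\ell(u)$.
\end{proof}

Let $T$ be any pointed forest with $n$ nodes, and let $x$ be a labelling with all $\ell(x_i)>0$. The \emph{cactus} $D(T,x)$ has an oriented cycle of marking $x_i$ for each node $i$ of $\widehat T$, the cycle of node $0$ being $O$. It has one bridge for each edge of $\widehat T$. Its degree is $n$ and its height is $\sum_{i\ge1}\ell(x_i)$. By \eqref{eq:swap} and Lemma~\ref{lem:bridges}, the order of the bridges along a cycle does not affect $f$. Hence $f(D(T,x))$ is well defined up to the sign given by the orientations of the vertices.

\begin{lemma}\label{lem:cactus}
If $f\neq0$, then its support contains a cactus of height $h(f)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:isolate}, the support contains a diagram $D$ with a family $\mathcal C\ni O$ of isolated cycles of positive $\ell$, for which $b=h(f)$. Each of these cycles is a component of the complement of the bridges. By Lemma~\ref{lem:bridges}, every vertex of $D$ lies on a cycle.

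Suppose that the complement of the bridges has further components. One of them is joined by a bridge to some $C_1\in\mathcal C$. Choose a cycle in this component through the end of the bridge. Read \eqref{eq:swap} from right to left on $C_1$, at this bridge. It writes $f(D)$ as a difference of two terms. Each term contains a necklace with the single bead $C_1$ and with $b=h(f)$. As $\ell(C_1)>0$, both vanish by Lemma~\ref{lem:necklace}, a contradiction. So $D$ is a cactus.
\end{proof}

We call a labelling $x$ \emph{dominant} if
\begin{equation}\label{eq:dominant}
2\ell(x_i)\ge\sum_{j\sim i}\ell(x_j)\qquad(1\le i\le n).
\end{equation}

\begin{lemma}\label{lem:dynkin}
Let $h(f)\le h$, and let $D(T,x)$ be a cactus of height $h$.
\begin{enumerate}
\item If $f(D(T,x))\neq0$, then $x$ is dominant and $T$ is a pointed Dynkin diagram.
\item If \eqref{eq:dominant} is an equality at $i$, then $f(D(T,s_ix))=\pm f(D(T,x))$.
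\end{enumerate}
\end{lemma}

\begin{proof}
Fix $i\ge1$. Let $\mathcal C$ consist of all cycles of the cactus except the $i$-th, so that $h-b=\ell(x_i)$. Let $C_1,\dots,C_d$ be the neighbours of the $i$-th cycle in their cyclic order, and let $y_1,\dots,y_d$ be their markings.

On each $C_j$, apply \eqref{eq:swap} from right to left at the bridge that leads to the $i$-th cycle. That cycle now runs along one edge of $C_j$, either with or against its orientation. We obtain $2^d$ diagrams $E_I$, where $I$ is the set of $j$ for which it runs against the orientation. Each $E_I$ contains a necklace with beads $C_1,\dots,C_d$ and
$$u=x_i+\sum_{j\in I}y_j.$$
By Lemma~\ref{lem:necklace} only $E_\emptyset$ can contribute, so
\begin{equation}\label{eq:resolved}
f(D(T,x))=\pm f(E_\emptyset).
\end{equation}

\emph{1.} If this value is nonzero, the second inequality of Lemma~\ref{lem:necklace} is \eqref{eq:dominant} at $i$. So $x$ is dominant. The generalized Cartan matrix of a component of $T$ therefore sends the positive vector $(\ell(x_j))$ to a nonnegative vector. The entry of the image at the distinguished node is at least $\ell(K)>0$. By Vinberg's criterion \cite[Theorems 4.3 and 4.8]{Kac}, an indecomposable generalized Cartan matrix that sends a positive vector to a nonzero nonnegative one has finite type. So the component has type $A$, $D$ or $E$.

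\emph{2.} Suppose that $\ell(y_1+\dots+y_d)=2(h-b)$. Any branch of a bead $C_j$ that is not the end of a path is a bridge, leading to another cycle $C'\in\mathcal C$. Move this bridge past the end of a path. In the commutator term the bridge is attached to the path. Applying \eqref{eq:swap} on $C'$ turns this term into two necklaces with the same $b$ and with $C'$ as an additional bead. Both violate the second inequality of Lemma~\ref{lem:necklace}. Hence the bridges can be moved from one arc of a bead to the other without changing $f$.

In $E_\emptyset$ no bridge ends on the top route. Move all the bridges of the beads onto it, and then reverse the direction of the paths. Again no bridge ends on the top route, whose marking is now $y_1+\dots+y_d-x_i$. Up to orientations of vertices, this is the diagram $E_\emptyset$ of the cactus $D(T,s_ix)$. That cactus also has height $h$, so \eqref{eq:resolved} applies to it and gives the claim.
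\end{proof}

\subsection*{Leading terms}

Let $T$ be a pointed Dynkin diagram, and put $k=\ell(K)$. To a labelling $\xi$ we associate the weight
$$\lambda=\sum_{i\ge1}\ell(\xi_i)\alpha_i-k\omega.$$
The map $\xi\mapsto\lambda$ is $W$-equivariant, and \eqref{eq:dominant} says that $\lambda$ is dominant. So every $W$-orbit contains a dominant labelling. Two dominant labellings in the same orbit differ by an element of the stabilizer of $\lambda$. This stabilizer is generated by the $s_i$ for which \eqref{eq:dominant} is an equality. Finally, a dominant labelling has all $\ell(\xi_i)>0$, because the inverse Cartan matrix of each component has positive entries.

\begin{lemma}\label{lem:leading}
Let $\xi$ be dominant. Then $w_{T,\xi}$ has height $\sum_{i\ge1}\ell(\xi_i)$ and is nonzero on $D(T,\xi)$. If it is nonzero on a cactus $D(T',x)$ of that height, then $(T',x)$ is equivalent to $(T,\xi)$.
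\end{lemma}

\begin{proof}
In a state of a cactus $D(T',x)$ the bridges have weight zero. The $j$-th cycle carries a constant weight $\beta_j$, and $O$ carries a constant weight $\beta_0=\mu$. In a full state, $\beta_1,\dots,\beta_n$ are roots that form a basis of $L$. Up to a sign that depends only on the diagram, the contribution of the state is
\begin{equation}\label{eq:value}
\dim V_\mu\prod_{\{i,j\}\text{ edge of }\widehat{T'}}\langle\beta_i,\beta_j\rangle.
\end{equation}
The condition $m(p)=\xi$ reads
\begin{equation}\label{eq:condition}
\sum_{j\ge1}x_j\otimes\beta_j+K\otimes(\mu+\omega)=\xi.
\end{equation}
Applying $\ell$ gives $\sum_{j\ge1}\ell(x_j)\beta_j=\lambda-k\mu$.

There is a unique vector that has product $1$ with each of $\beta_1,\dots,\beta_n$. Choose $\sigma\in W$ that sends it to a dominant vector $z$. The roots $\sigma\beta_j$ have product $1$ with $z$, so they are positive. They span, so each $\alpha_i$ occurs in one of them. Therefore $0\le\langle\alpha_i,z\rangle\le1$. Both $\lambda-\sigma\lambda$ and $\sigma\mu+\omega$ are nonnegative combinations of simple roots, and hence
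\begin{align*}
\sum_{j\ge1}\ell(x_j)=\langle\sigma\lambda-k\sigma\mu,z\rangle
&\le\langle\lambda+k\omega,z\rangle\\
&=\sum_{i\ge1}\ell(\xi_i)\langle\alpha_i,z\rangle\le\sum_{i\ge1}\ell(\xi_i).
\end{align*}
By Lemma~\ref{lem:cactus}, this bounds the height of $w_{T,\xi}$.

Suppose that equality holds. Then $\langle\alpha_i,z\rangle=1$ for all $i$. It follows that the $\sigma\beta_j$ are the simple roots and that $\sigma\mu=-\omega$. If \eqref{eq:value} is nonzero, the resulting bijection of nodes sends each edge of $\widehat{T'}$ to an edge of $\widehat T$. Both trees have $n$ edges, so it is an isomorphism. By \eqref{eq:condition} it carries $x$ to $\sigma\cdot\xi$, which proves the last assertion.

In this situation $\dim V_\mu=1$ and each factor in \eqref{eq:value} is $-1$, so the nonzero contributions cannot cancel. On $D(T,\xi)$ the state $\beta_i=\alpha_i$, $\mu=-\omega$ does contribute.
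\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
Choose a dominant representative $(T,\xi)$ in each equivalence class.

Given a nontrivial linear relation among the $w_{T,\xi}$, take a term of largest height and evaluate the relation on its cactus $D(T,\xi)$. By Lemma~\ref{lem:leading} exactly one term is nonzero. So the $w_{T,\xi}$ are independent.

We show by induction on $h=h(f)$ that every nonzero $f\in\cW_n$ lies in their span. By Lemma~\ref{lem:leading} and finiteness of the support, we can subtract from $f$ a finite combination of the $w_{T,\xi}$ of height $h$, so that the result $f'$ vanishes on $D(T,\xi)$ for every representative of height $h$. We still have $h(f')\le h$.

By part 2 of Lemma~\ref{lem:dynkin}, $f'$ vanishes on every cactus of height $h$ given by a Dynkin diagram with a dominant labelling. By part 1 it vanishes on all other cacti of height $h$. Lemma~\ref{lem:cactus} then gives $h(f')<h$, which completes the induction.

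The last assertion follows because disjoint unions correspond to products.
\end{proof}

\subsection*{From weight systems to formulas}

\begin{proof}[Proof of Lemma~\ref{lem:sixT}]
Let $t_0$ be the Cartan part of the Casimir tensor of $\g$. The standard element
$$r=\tfrac12t_0+\sum_{\beta>0}e_{-\beta}\otimes e_\beta$$
satisfies the classical Yang--Baxter equation, which is 6T, and $r+r^{21}$ is the Casimir tensor. Place $r$ on each arrow, with its first factor at the tail, and take the trace in $V$. Since $r$ has weight zero, both identities hold for each class $p$ separately. In a full state the weights of the $n$ arrows form a basis of $L$, so $t_0$ does not occur. The sum over the full states with $m(p)=\xi$ is therefore \eqref{eq:arrow}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arrow}]
The arrows of a first, second or third Reidemeister move form a $1$-, $2$- or $3$-gon of marking $0$. By regularity, subdiagrams that contain all of them contribute nothing. This settles the first move.

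For the second move, the subdiagrams that contain exactly one of the two arrows cancel in pairs, as these arrows have opposite signs.

Given all second moves, it suffices to check the third move between positive braids. The subdiagrams with at most one of its three arrows are the same on both sides. Those with exactly two give 6T relations.

For the last assertion, fix a full state of an unmarked arrow diagram and a $j$-gon $C$. By \eqref{eq:full}, the marking with $m(p)=\xi$ satisfies $m(C)=qK+\eta(\xi)$, where $q\in\ZZ$ and $\eta\in\operatorname{Hom}(L,\ZZ)$ do not depend on $\xi$. For an arrow $a$ of $C$ we have $\eta(\beta_a)=\pm1$, so $\eta\ne0$. There are finitely many choices of diagram, state and $C$.
\end{proof}

From now on $H=\ZZ$ and $K\neq0$. Rotation numbers in the annulus are measured against the angular direction. We need a formula of Whitney type; see \cite{BP} for such formulas on general surfaces.

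\begin{lemma}\label{lem:whitney}
Let $c$ be a knot diagram of class $q\neq0$ in the annulus. For a crossing $d$, let $q_d$ be the class of the loop of $c$ that leaves $d$ on the overpass and returns on the underpass. Then, up to a universal sign, the rotation number of $c$ is
$$\sum_{d:\,q_d=0}\operatorname{sign}(d)-\sum_{d:\,q_d=q}\operatorname{sign}(d).$$
\end{lemma}

\begin{proof}
Both quantities are unchanged by crossing changes and by second and third Reidemeister moves. Adding a curl changes each of them by $\pm1$, according to the side on which the curl lies. These moves turn $c$ into a closed braid. For a closed braid both quantities vanish, since every $q_d$ lies strictly between $0$ and $q$.
\end{proof}

\begin{lemma}\label{lem:formula}
If $f\in\cW_n$ is unframed, then $f\circ Z$ has a Gauss diagram formula of finite length whose terms have at most $n$ arrows.
\end{lemma}

\begin{proof}
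By Theorem~\ref{thm:weights} and Lemma~\ref{lem:sixT}, $f=F\circ\iota$ for some $F$ of degree $n$ that satisfies 6T and has finite support. Let $S$ be the finite set of markings of halves that occur in this support.

\emph{1. A local expression for $\iota Z$.} Conjugate $\iota Z$ by the cablings of $J$ that correspond to the parenthesizations at the two ends of a tangle. This is Drinfeld's twisting, carried out for diagrams in \cite{Hav}. By (Z2) the associators disappear, and we obtain an invariant of framed tangles that respects composition and juxtaposition. For a knot in the annulus, the two conjugating factors meet at the radius and cancel. So the twisted invariant computes $\iota Z$ of the knot.

On a crossing of upward strands the twisted invariant is $R^{\pm1}$, where $R=J^{2,1}e^{\iota t/2}J^{-1}$. By (Z2), every term of $R^{\pm1}-1$ has an arrow between the two strands. On a cup or a cap it is a series $1+\cdots$ on that strand alone. A zigzag has value $1$, so the values on a full positive and a full negative turn are inverse series $U$ and $U^{-1}$. Rotating a crossing through a full turn is an isotopy, so $U\otimes U$ commutes with $R$.

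Now isotope the knot diagram so that both strands at every crossing point in the positive angular direction. Its Gauss diagram $G$ does not change. Each arc between consecutive crossings has an integer rotation number $\rho$, and $\iota Z$ is obtained by placing $R^{\pm1}$ at the crossings and $U^\rho$ on the arcs.

\emph{2. Expansion over subdiagrams.} Write $R^{\pm1}=1+(R^{\pm1}-1)$ at each crossing, expand, and apply $F$. This gives
$$f(Z(G))=\sum_{A\subset G,\ |A|\le n}P_A.$$
Here $P_A$ is a polynomial of degree at most $n-|A|$ in the rotation numbers of the arcs of $A$. Its coefficients depend only on the marked Gauss diagram $A$. An arrow between the two strands of a crossing has halves with the same markings as the halves of that crossing. So $P_A=0$ unless the markings of all halves of $A$ lie in $S$.

Since $U\otimes U$ commutes with $R$, the value of $P_A$ is unchanged when we add $1$ to the rotation numbers of the two arcs leaving a crossing of $A$ and subtract $1$ from those of the two arcs entering it. These changes generate the coboundaries of the four-valent graph of $A$. Hence $P_A$ is a polynomial in the rotation numbers of the whole knot and of one half of each arrow of $A$, because these cycles form a basis of the first homology. As $K\neq0$, we can choose for each arrow a half of nonzero class.

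\emph{3. Elimination of rotation numbers.} Apply Lemma~\ref{lem:whitney} to the whole knot and to the chosen halves. A half of an arrow $a$ is a knot diagram of some class $q\in S\setminus\{0\}$. Its crossings are the arrows $d$ of $G$ with both ends on it. The contribution of $d$ is determined by the subdiagram $\{a,d\}$, and it is zero unless a half of $d$ in $G$ has class $0$ or $q$.

Substitute these sums in the $P_A$ and multiply out. The result is a sum over subdiagrams of $G$ with at most $n$ arrows, with coefficients that depend only on the subdiagram. Each arrow that occurs has a half with marking in $S\cup\{0\}$. So the formula has finite length.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A formula with at most $n$ arrows vanishes on knots with $n+1$ double points. If it has finite length, it also ignores every crossing whose markings do not occur in it. So 1 implies 2.

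The symbol of a bounded invariant is an unframed element of $\cW$. Conversely, let $f\in\cW_n$ be unframed. By Lemma~\ref{lem:formula} the invariant $f\circ Z$ satisfies 1, so it is bounded, and by (Z1) its symbol is $f$. By induction on the order, every bounded invariant of order at most $n$ is a sum of such invariants of degrees at most $n$. So 2 implies 1. Moreover, the graded algebra associated with the bounded invariants is the algebra of unframed elements of $\cW$.

It remains to describe this algebra. Let $(\partial f)(D)$ be the value of $f$ on $D$ with one more short chord, whose small half has marking $0$. By 4T the position of this chord is irrelevant. The operator $\partial$ is a derivation of $\cW$ of degree $-1$, and its kernel consists of the unframed elements. The generator $\theta=w_{A_1,0}$ satisfies $\partial\theta=1$. Therefore
$$\pi(f)=\sum_{j\ge0}\frac{(-\theta)^j}{j!}\,\partial^jf$$
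induces an isomorphism of algebras $\cW/(\theta)\to\ker\partial$. By Theorem~\ref{thm:weights}, $\ker\partial$ is the polynomial algebra on the $\pi(w_{T,\xi})$ with $T$ connected and $w_{T,\xi}\neq\theta$. The invariants $\pi(w_{T,\xi})\circ Z$ have these symbols, so they freely generate the algebra of bounded invariants.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:inverse}]
Inversion acts on chord diagrams by reversing $O$ and replacing $m$ by $-m$. The Chevalley anti-involution of $\g$ preserves the invariant form and exchanges opposite root spaces. It acts on $V$ as transposition for the contravariant form. So each state of a chord diagram has the same contribution as the state of the reversed diagram with the same weights on the edges of the circle. The class of the latter state is $-p$, and $m(p)$ is unchanged. Hence every $w_{T,\xi}$ is invariant under inversion, and by Theorem~\ref{thm:weights} so is every element of $\cW$.

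Let $v$ be bounded, and let $\bar v$ be its composition with inversion. Then $v-\bar v$ is bounded and changes sign under inversion. If it were nonzero, its symbol would be a nonzero element of $\cW$ that changes sign. So $v=\bar v$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sparse}]
For a knot tied on the core, $Z$ is the Kontsevich integral of the corresponding long knot, with the marking dual to one edge of $O$. For such a marking $m(p)=\mu+\omega$, where $\mu$ is a weight of $V$. So $w_{T,\xi}$ and $\pi(w_{T,\xi})$ vanish on these diagrams unless $\xi-\omega$ is a weight of $V$.

A fundamental module has one $W$-orbit of weights in type $A_n$, and at most $n/2+1$ in type $D_n$. There are $O(n)$ connected pointed Dynkin diagrams with $n$ nodes. So only $O(n^2)$ of the generators $\pi(w_{T,\xi})\circ Z$ of order $n$ have a nonzero restriction, and each restriction is homogeneous of degree $n$.
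\end{proof}

\end{document}
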